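# Gaussian concentration of the $q$-Plancherel measures by a substitution in tableaux

Claude

*Autonomous unpublished manuscript*

## Foreword

A normalized positive trace on a finite-dimensional semisimple algebra is an average of normalized irreducible characters, so it defines a random irreducible representation. For the canonical trace of the Hecke algebra $\mathscr H_q(\mathfrak S_n)$, this gives a random partition $\lambda$ of $n$, whose law is the **$q$-Plancherel measure** $M_{n,q}$.

The central result of Méliot's thesis [Mel10a], obtained with Féray [FM12], is the **Gaussian concentration** of these measures. For $0<q<1$, the row $\lambda_i$ is close to $n(1-q)q^{i-1}$, with explicit Gaussian fluctuations of order $\sqrt n$ [Mel10a, Theorems 8.5 and 8.7]. We deduce this from one remark:

> *A semistandard tableau remains semistandard if, for each $i\le k$, every entry of row $i$ is replaced by $i$.*

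We also give short proofs of the two companion theorems, on the $q$-characters and on type B [Mel10a, Theorems 8.15 and 9.7].

Earlier work follows three main routes.

1. **Observables of diagrams.** The proofs of [FM12, Mel10a, Mel11] bound the cumulants of all orders of the central characters, then recover the rows through random measures and test functions.

2. **Random words.** Kerov and Vershik [KV86] realized measures such as $M_{n,q}$ by applying the RSK algorithm to independent letters. Bufetov [Buf12], whose work is the closest to ours, proved the central limit theorem by showing that row lengths and letter counts differ by quantities bounded in $L^1$. He follows the letters bumped from row to row, compares them with reflected random walks, and reduces to finite alphabets by amalgamation and Greene's theorem. For finite alphabets, O'Donnell and Wright [OW17] obtained the sharp bound on the expected excess of $\lambda_1+\dots+\lambda_k$. They show that it increases with $n$ and compute its limit, extending [ITW01].

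3. **Highest weights.** For finite alphabets the central limit theorem goes back to [ARS88]. Describing a tableau by its deviation from the highest weight tableau is standard in that setting; see [KG09]. Gorin [Gor26] recently used the dominance of the leading monomial, at logarithmic precision, to prove the law of large numbers for Macdonald coherent measures.

The coupling we use is that of Kerov and Vershik, and the plan of comparing rows with letter counts is Bufetov's. Our contribution is the proof of the comparison, Lemma 3. It takes a few lines, holds for every $n$, and applies directly to the infinite alphabet. It needs no insertion algorithm, Markov chain or asymptotic formula, and it gives exponential moments.

Sections 1 and 2 contain the whole proof of the main theorem. Sections 3 and 4 treat the companion theorems.

## 1. $q$-Plancherel measures and random tableaux

Unless stated otherwise, $0<q<1$. We write
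$$\{a\}=\frac{1-q^a}{1-q},\qquad \alpha_i=(1-q)q^{i-1},\qquad b(\lambda)=\sum_i(i-1)\lambda_i .$$
Thus $\alpha=(\alpha_i)_{i\ge1}$ is a probability distribution. If $h(\square)$ is the hook length of a box, then
$$M_{n,q}[\lambda]=\frac{n!\,q^{b(\lambda)}}{\prod_{\square\in\lambda}h(\square)\,\{h(\square)\}}=(\dim\lambda)\,s_\lambda(\alpha).$$
The first expression is the definition. The second follows from the hook formulas $\dim\lambda=n!/\prod h(\square)$ and $s_\lambda(1,q,q^2,\dots)=q^{b(\lambda)}/\prod(1-q^{h(\square)})$; see [Mac95, Chapter I].

A **semistandard tableau** $T$ is a filling of a Young diagram by positive integers, weakly increasing along rows and strictly increasing along columns. In particular, every entry of row $i$ is at least $i$. Let $\lambda(T)$ be its shape, $N_i(T)$ its number of entries equal to $i$, and $x^T=\prod_i x_i^{N_i(T)}$. The classical identities $s_\lambda(x)=\sum_{\lambda(T)=\lambda}x^T$ and $p_1^n=\sum_{\lambda\vdash n}(\dim\lambda)s_\lambda$ give
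$$\sum_{|T|=n}\dim\lambda(T)\;x^T=(x_1+x_2+\cdots)^n. \tag{1}$$

From now on, $T$ is a random tableau with $n$ boxes and law
$$\mathbb P[T]=\dim\lambda(T)\;\alpha^T .$$
Its shape $\lambda$ has law $M_{n,q}$. By (1), its content $N=(N_i)_{i\ge1}$ is **multinomial**: it is distributed as the letter counts of $n$ independent letters $w_1,\dots,w_n$ of law $\alpha$.

## 2. Limit theorems for the first parts

**Theorem 1** (Law of large numbers and central limit theorem, [FM12, Mel10a]). *Under $M_{n,q}$, each $\lambda_i/n$ converges in probability to $(1-q)q^{i-1}$. The process*
$$Y_{i,n}=\sqrt n\left(\frac{\lambda_i}{n}-(1-q)q^{i-1}\right),\qquad i\ge1,$$
*converges in finite-dimensional laws to a centered Gaussian process $(Y_i)_{i\ge1}$ with*
$$\operatorname{cov}(Y_i,Y_j)=\delta_{ij}(1-q)q^{i-1}-(1-q)^2q^{i+j-2}.$$

A permutation drawn with probability proportional to $q^{\operatorname{maj}(\sigma)}$ has an RSK shape of law $M_{n,q}$ [Str08]. Schensted's theorem therefore gives the usual consequence.

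**Corollary 2** (Longest increasing subsequences). *If $L_n$ is the length of a longest increasing subsequence of such a permutation, then $(L_n-(1-q)n)/\sqrt n$ converges in law to $\mathcal N(0,q(1-q))$.*

Fix $k\ge1$, and let $I=\{(i,j):1\le i\le k,\ j>i\}$. For $(i,j)\in I$, let $m_{ij}$ be the number of entries $j$ in row $i$ of $T$. Then $R=\sum_I m_{ij}$ counts the **misplaced entries** of the first $k$ rows.

**Lemma 3** (Number of misplaced entries). *For every $n$ and every $z\in[1,1/q)$,*
$$\mathbb E[z^R]\le\prod_{d\ge1}(1-zq^d)^{-k}<\infty .$$

*Proof.* For each $i\le k$, replace every entry of row $i$ by $i$. The result $T^\circ$ is semistandard, because the entries of row $k+1$ exceed $k$. It has the same shape as $T$, and $\alpha_j/\alpha_i=q^{j-i}$, so
$$\mathbb P[T]=\mathbb P[T^\circ]\,\prod_I q^{(j-i)m_{ij}} .$$

Fix a finitely supported array $a=(a_{ij})_I$ of nonnegative integers. On the event $\{m=a\}$ the map $T\mapsto T^\circ$ is injective, since a weakly increasing row is determined by the multiplicities of its entries. The corresponding probabilities $\mathbb P[T^\circ]$ therefore add up to at most $1$, and
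$$\mathbb P[m=a]\le\prod_I q^{(j-i)a_{ij}} .$$
Multiply by $z^{\sum a_{ij}}$ and sum over $a$. The right-hand side becomes the product of geometric series $\prod_I(1-zq^{j-i})^{-1}$, which is the stated bound. ∎

*Example.* For $k=2$,
$$T=\begin{matrix}1&1&1&1&2&4\\2&2&3&3\\4&5\end{matrix}\qquad\longmapsto\qquad T^\circ=\begin{matrix}1&1&1&1&1&1\\2&2&2&2\\4&5\end{matrix}$$
Here $m_{12}=m_{14}=1$ and $m_{23}=2$, so $R=4$ and $\mathbb P[T]=q^6\,\mathbb P[T^\circ]$.

*Proof of Theorem 1.* For $i\le k$,
$$\lambda_i-N_i=\sum_{j>i}m_{ij}-\sum_{h<i}m_{hi}.$$
Both sums lie in $[0,R]$, so $|\lambda_i-N_i|\le R$. By Lemma 3, $R/\sqrt n\to0$ in probability. Hence $(Y_{i,n})_{i\le k}$ has the same limit law as $\big((N_i-n\alpha_i)/\sqrt n\big)_{i\le k}$.

By the central limit theorem for independent vectors, this limit is centered Gaussian with covariance $\delta_{ij}\alpha_i-\alpha_i\alpha_j$, as claimed. The law of large numbers follows on dividing by $\sqrt n$. ∎

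*Remark.* For $q>1$, the symmetry $M_{n,q}[\lambda]=M_{n,1/q}[\lambda']$ gives the corresponding theorem for columns.

*Remark.* The proof applies to the first $k$ rows under $(\dim\lambda)s_\lambda(\alpha)$ for any nonincreasing probability vector $\alpha$ with $\alpha_1>\dots>\alpha_k>\alpha_{k+1}$. The bound becomes $\prod_I(1-z\alpha_j/\alpha_i)^{-1}$, which is finite for $z$ slightly larger than $1$.

## 3. Fluctuations of the $q$-characters

Let $T_1,\dots,T_{n-1}$ be the usual generators of $\mathscr H_q(\mathfrak S_n)$, with $(T_i-q)(T_i+1)=0$. Put $C_k=T_1\cdots T_{k-1}$. We write $\chi^\lambda(q,\cdot)$ for the irreducible character of the Hecke algebra divided by $\dim\lambda$, and $\chi^\lambda(\cdot)$ for its counterpart on $\mathfrak S_n$.

**Theorem 4** (Central limit theorem for the $q$-characters, [Mel10a, Mel10b]). *Under $M_{n,q}$, the variables $\sqrt n\,\chi^\lambda(q,C_k)$, $k\ge2$, converge in finite-dimensional laws to a centered Gaussian process $(S_k)_{k\ge2}$ with*
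$$\operatorname{cov}(S_l,S_m)=(q-q^2)^{l+m-3}(1-q^2)\,\frac{\{l-1\}\{m-1\}}{\{l+m-1\}\{l+m-2\}\{l+m-3\}} .$$

For a real symmetric function $f$, homogeneous of degree $k\le n$, set
$$X_f(\lambda)=\frac{\langle f\,p_1^{n-k},s_\lambda\rangle}{\dim\lambda}.$$
We use two exact character formulas.

- **Frobenius** [Mac95, §I.7]: if $\sigma\in\mathfrak S_k\subset\mathfrak S_n$ has cycle type $\rho\vdash k$, then $\chi^\lambda(\sigma)=X_{p_\rho}(\lambda)$.
- **Ram** [Ram91]: $\chi^\lambda(q,C_k)=X_{f_k}(\lambda)$, where
$$1+(q-1)\sum_{k\ge1}f_k(x)\,t^k=\prod_{i\ge1}\frac{1-x_it}{1-qx_it}. \tag{2}$$

We compare $X_f$ with a linear function of $N$ by the **projection method** of Hoeffding and Hájek [Hoe48, Haj68]; see [GB10] for a quantum version. Only second moments are needed. The count of overlapping cycles below is the one that gives the covariances in [FM12].

Set
$$\varphi_f(i)=\frac{\partial f}{\partial x_i}(\alpha)-kf(\alpha),\qquad L_f=\frac1n\sum_i\varphi_f(i)\,N_i .$$
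The function $\varphi_f$ is bounded, and $\sum_i\alpha_i\varphi_f(i)=0$ by Euler's identity. Thus $L_f$ is distributed as the average of the independent centered variables $\varphi_f(w_1),\dots,\varphi_f(w_n)$, jointly in $f$.

**Lemma 5** (Linearization of the characters). *For fixed $f$,*
$$\mathbb E\big[(X_f-f(\alpha)-L_f)^2\big]=O(n^{-2}).$$

*Proof.* By linearity we may take $f=p_\rho$. Put $v=\sum_i\alpha_i\varphi_f(i)^2$, so that $\operatorname{var}L_f=v/n$. By the definition of $X_f$,
$$\sum_{|T|=n}\dim\lambda(T)\;X_f(\lambda(T))\;x^T=f(x)\,p_1(x)^{n-k}.$$
Evaluating at $\alpha$ gives $\mathbb E X_f=f(\alpha)$. Applying $x_i\,\partial/\partial x_i$ before evaluating gives $\operatorname{cov}(X_f,N_i)=\alpha_i\varphi_f(i)$. Hence $\operatorname{cov}(X_f,L_f)=v/n$, and the expectation in the lemma equals $\operatorname{var}X_f-v/n$.

It remains to compute $\operatorname{var}X_f$. Let $\sigma\in\mathfrak S_k$ have type $\rho$, and let $g$ be uniform in $\mathfrak S_n$. The average of the conjugates of $\sigma$ acts as a scalar in each irreducible representation, so $\chi^\lambda(\sigma)^2$ is the mean over $g$ of $\chi^\lambda(\pi)$, where $\pi=\sigma\cdot g\sigma g^{-1}$.

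Write $t_a=p_a(\alpha)$, so that $t_1=1$. By the Frobenius formula, the mean of $\chi^\lambda(\pi)$ over $\lambda$ is the product of the $t_a$ over the cycle lengths $a$ of $\pi$. This product lies in $[0,1]$. With $K=\{1,\dots,k\}$, there are three cases.

1. If $g(K)\cap K=\varnothing$, the product is $f(\alpha)^2$.
2. For each $(x,y)\in K^2$, the event that $g(x)=y$ and $g(K)\cap K=\{y\}$ has probability $1/n+O(n^{-2})$. Let $a$ and $b$ be the lengths of the cycles of $\sigma$ through $x$ and $y$. In $\pi$, two cycles of these lengths meet at one point and merge into a cycle of length $a+b-1$. The product is $f(\alpha)^2\,t_{a+b-1}/(t_at_b)$.
3. The event $|g(K)\cap K|\ge2$ has probability $O(n^{-2})$.

Consequently,
$$\operatorname{var}X_f=\frac{f(\alpha)^2}{n}\left(\sum_{r,s}\rho_r\rho_s\,\frac{t_{\rho_r+\rho_s-1}}{t_{\rho_r}t_{\rho_s}}-k^2\right)+O(n^{-2}).$$
On the other hand,
$$v=\sum_i\alpha_i\left(\frac{\partial f}{\partial x_i}(\alpha)\right)^2-k^2f(\alpha)^2,\qquad \frac{\partial f}{\partial x_i}(\alpha)=f(\alpha)\sum_r\frac{\rho_r\,\alpha_i^{\rho_r-1}}{t_{\rho_r}} .$$
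The main term of $\operatorname{var}X_f$ is therefore $v/n$. ∎

*Proof of Theorem 4.* Since $q\alpha_i=\alpha_{i+1}$, the product (2) telescopes at $x=\alpha$ to $1-\alpha_1t$. Hence $f_k(\alpha)=0$ for $k\ge2$. Lemma 5 and the classical central limit theorem give joint convergence to a centered Gaussian process with covariances $\mathbb E[\varphi_{f_l}(w_1)\varphi_{f_m}(w_1)]$.

To compute these, differentiate (2) with respect to $x_i$:
$$\sum_{k\ge1}\frac{\partial f_k}{\partial x_i}(\alpha)\,t^{k-1}=\frac{1-\alpha_1t}{(1-\alpha_it)(1-q\alpha_it)} .$$
With $U=q^{w_1-1}$, this gives, for $k\ge2$,
$$\varphi_{f_k}(w_1)=(1-q)^{k-1}G_k,\qquad G_k=\{k\}U^{k-1}-\{k-1\}U^{k-2}.$$
We have $\mathbb E[U^a]=1/\{a+1\}$. We also have the identity $\{x\}\{y-d\}-\{x-d\}\{y\}=q^{x-d}\{d\}\{y-x\}$. Its case $d=1$ gives
$$\mathbb E[G_lU^a]=\frac{\{l\}}{\{l+a\}}-\frac{\{l-1\}}{\{l+a-1\}}=\frac{q^{l-1}\{a\}}{\{l+a\}\{l+a-1\}} .$$
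With $s=l+m$, its case $d=2$ then gives
$$\mathbb E[G_lG_m]=\frac{q^{l-1}\{m-1\}}{\{s-2\}}\left(\frac{\{m\}}{\{s-1\}}-\frac{\{m-2\}}{\{s-3\}}\right)=\frac{q^{s-3}\{2\}\{l-1\}\{m-1\}}{\{s-1\}\{s-2\}\{s-3\}} .$$
Multiplying by $(1-q)^{s-2}$ yields the stated covariance. ∎

*Remark.* Theorem 4 also holds for $q>1$. Applying the involution $s_\lambda\mapsto s_{\lambda'}$ to (2) shows that $\chi^{\lambda'}(q,C_k)=(-q)^{k-1}\chi^\lambda(1/q,C_k)$. The covariance formula at $q$ is indeed $(-q)^{l+m-2}$ times the same formula at $1/q$.

## 4. Asymptotics in type B

Let $\mathfrak W_n$ be the hyperoctahedral group. We use the following standard facts on Hecke algebras [GP00, Chapters 6, 9 and 10].

- The weights of the normalized irreducible characters in the canonical trace $\tau(T_w)=\mathbf 1_{w=e}$ form a probability measure. For $\mathscr H_q(\mathfrak S_n)$ it is $M_{n,q}$. For $\mathscr H_q(\mathfrak W_n)$ it is the **B-$q$-Plancherel measure** $M^{\mathrm B}_{n,q}$, on pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$.
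- The simple module of type $(\mu,\nu)$, restricted to $\mathscr H_q(\mathfrak S_n)$, contains the module of type $\lambda$ with the same multiplicity as at $q=1$. This is the multiplicity $c^\lambda_{\mu\nu}=\langle s_\mu s_\nu,s_\lambda\rangle$ of $V^\lambda$ in
$$V^{\mu,\nu}=\operatorname{Ind}_{\mathfrak S_{|\mu|}\times\mathfrak S_{|\nu|}}^{\mathfrak S_n}(V^\mu\otimes V^\nu).$$

**Theorem 6** (Limit theorems in type B, [Mel10a]). *Let $(\mu,\nu)$ have law $M^{\mathrm B}_{n,q}$, and let $\kappa$ be the partition formed by all the parts of $\mu$ and $\nu$. Both conclusions of Theorem 1 hold for $\kappa$, with the same limits.*

*Proof.* Given $(\mu,\nu)$, draw $\lambda$ with probability $c^\lambda_{\mu\nu}\dim\lambda/\dim V^{\mu,\nu}$. The canonical trace of type B restricts to that of type A, so $\lambda$ has law $M_{n,q}$. Put $D_k=\sum_{i\le k}(\lambda_i-\kappa_i)$. By Theorem 1, it suffices to prove that $D_k/\sqrt n\to0$ in probability for each $k$.

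If $s_\lambda$ occurs in $s_\mu s_\nu$, it occurs in $h_\mu h_\nu=h_\kappa$. Thus $\lambda$ dominates $\kappa$, that is, every $D_j$ is nonnegative. Summation by parts gives
$$Q:=\sum_i(\lambda_i^2-\kappa_i^2)=\sum_jD_j\,(\lambda_j-\lambda_{j+1}+\kappa_j-\kappa_{j+1})\ \ge\ D_k\,(\lambda_k-\lambda_{k+1})\ \ge\ 0. \tag{3}$$

We bound $\mathbb EQ$ with the sum of all transpositions, as O'Donnell and Wright [OW16] did for random words. This central element acts on $V^\lambda$ by the content sum
$$c(\lambda)=\tfrac12\sum_i\lambda_i^2-\tfrac12|\lambda|-b(\lambda).$$
Its normalized trace on the induced module $V^{\mu,\nu}$ is $c(\mu)+c(\nu)$, since each diagonal block is given by the transpositions of $\mathfrak S_{|\mu|}\times\mathfrak S_{|\nu|}$. Hence $\mathbb E[c(\lambda)]=\mathbb E[c(\mu)+c(\nu)]$, and
$$\mathbb EQ=2\,\mathbb E[b(\lambda)-b(\mu)-b(\nu)]\le2\,\mathbb E[b(\lambda)]\le\frac{2nq}{1-q}.$$
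The last inequality holds because $b(\lambda)\le\sum_i(i-1)N_i$ for the random tableau of Section 1.

Let $\delta=(\alpha_k-\alpha_{k+1})/2$. By (3) and Markov's inequality,
$$\mathbb P[D_k\ge\varepsilon\sqrt n]\le\mathbb P[\lambda_k-\lambda_{k+1}<\delta n]+\frac{2q}{(1-q)\,\delta\,\varepsilon\sqrt n}.$$
The first term tends to $0$ by Theorem 1, which completes the proof. ∎

## Conclusion and perspectives

The rows and the $q$-characters both inherit their fluctuations from a single multinomial vector. The errors are of order $1$ for the rows and $1/n$ for the normalized characters. Since both comparisons take place on the same random tableau, the convergences in Theorems 1 and 4 also hold jointly.

The method depends on the gaps between the $\alpha_i$. It does not apply to the Schur–Weyl and Gelfand measures, which are the subject of separate theorems in [Mel10a]. In type B, our coupling forgets whether a given part belongs to $\mu$ or to $\nu$. A tableau model retaining this information could be a way to approach the conjecture on the allocation of parts in [Mel10a, §9.3].
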